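\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\g{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\Ent{\mathrm{H}}
\newcommand\Var{\mathrm{Var}}
\newcommand\tu{\tilde u}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}

\title{Dense Subgraphs in Arbitrary Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a random graph whose edges appear independently, each with its own probability, and let $\omega_\g(G)$ be the largest $k$ such that some $k$ vertices span at least $\g\binom k2$ edges. We prove that if the edge probabilities lie in $[a,p]$, where $0<a\le p<\g<1$, then $\omega_\g(G)$ has bounded variance and Gaussian tails, uniformly in the number of vertices and in the choice of probabilities. For cliques an upper bound $p<1$ on the probabilities suffices. The clique number is then within an additive constant of its expectation threshold, and if $p\to0$ it takes one of two consecutive values with high probability. Thus the concentration known for $G_{n,p}$ does not depend on the symmetry of that model, or on a formula for the answer.
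\end{abstract}

\section{Introduction}

A set $S$ of vertices in a graph $G$ is a \emph{clique} if all its pairs are edges. For $\g\in(0,1]$, it is a $\g$-\emph{quasi-clique} if it spans at least $\g\binom{|S|}{2}$ edges. We write $\omega_\g(G)$ for the order of a largest $\g$-quasi-clique, and $\omega(G)=\omega_1(G)$ for the clique number.

In the binomial random graph $G_{n,p}$ these parameters are almost deterministic. Work of Matula~\cite{Mat}, Grimmett and McDiarmid~\cite{GM}, and Bollob\'as and Erd\H{o}s~\cite{BE} shows that, for fixed $p$, the clique number is concentrated on two values. Balister, Bollob\'as, Sahasrabudhe and Veremyev~\cite{BBSV} proved the same for $\omega_\g(G_{n,p})$ when $p<\g<1$. Their paper is our starting point.

Quasi-cliques were introduced to study real networks, in which different pairs of vertices are far from equally likely to be joined. Much less is known for such inhomogeneous models. Dole\v{z}al, Hladk\'y and M\'ath\'e~\cite{DHM} found the first-order asymptotics of the clique number of a graph sampled from a graphon. Bogerd, Castro and van der Hofstad~\cite{BCH} proved two-point concentration of the clique number when the matrix of edge probabilities has rank one. Bogerd~\cite{Bog} found the first-order asymptotics of $\omega_\g$ for a class of kernels, and raised the question of sharper concentration. These results all proceed by computing the answer, which requires a model with structure. Without structure, the Efron--Stein inequality gives only $\Var\,\omega\le\EE\omega$. Even this argument does not apply to $\omega_\g$, which is not a Lipschitz function of the graph.

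There is a second general theory, that of expectation thresholds. The conjecture of Kahn and Kalai~\cite{KK}, proved in fractional form by Frankston, Kahn, Narayanan and Park~\cite{FKNP} and in full by Park and Pham~\cite{PP}, says that the best first moment bound predicts every threshold up to a logarithmic factor. The fractional and integral predictions were recently shown to agree up to a constant factor~\cite{OAI}. These factors multiply the edge probability, so the theorems say nothing about large cliques when that probability is constant.

We show that no structure is needed. In every dense random graph with independent edges, whose edge probabilities stay below $\g$, the fluctuations of $\omega_\g$ are bounded. For cliques we allow edge probabilities to vanish, so that $G$ may be a random subgraph of any host graph. In this case we also show that the best first moment bound is correct up to an \emph{additive} constant, and that two-point concentration always holds when the edge probabilities tend to zero. The precise statements are in Section~\ref{sec:main}.

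Both proofs compare two nearby orders, without computing either. They rest on the observation that deleting a few vertices from a dense set makes it so much more likely to be dense that the loss of choice is outweighed. For quasi-cliques we express this by an entropy inequality (Sections~\ref{sec:few} and~\ref{sec:entropy}). For cliques we choose the deleted vertices carefully and prove a second moment bound valid for every spread measure (Sections~\ref{sec:spread} and~\ref{sec:second}). Section~\ref{sec:ex} contains examples that show the limits of the results.

\section{Notation and statement of the main results}\label{sec:main}

Throughout, $G$ is a random graph on a set $V$ of $n\ge1$ vertices, in which each pair $e$ is an edge independently with probability $p_e$. We write $e(S)$ for the number of edges inside $S\subseteq V$. Logarithms are natural.

\begin{theorem}\label{thm:quasi}
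Let $0<a\le p<\g<1$. There are $C,c>0$, depending only on $a$, $p$ and $\g$, with the following property. If $a\le p_e\le p$ for all $e$, and the integer $m$ is a median of $\omega_\g(G)$, then
\[
 \PP\big(|\omega_\g(G)-m|\ge s\big)\le Ce^{-cs^2}\qquad\text{for all } s\ge0 .
\]
In particular, $\Var\,\omega_\g(G)$ is bounded in terms of $a$, $p$ and $\g$ alone.
\end{theorem}

To state the result for cliques, let
\[
 w(U)=\prod_{e\subseteq U}p_e
\]
be the probability that $U\subseteq V$ is a clique. A family $\mathcal U$ of subsets of $V$ is a $k$-\emph{cover} if every $k$-subset of $V$ contains a member of $\mathcal U$. Its \emph{weight} is $\sum_{U\in\mathcal U}w(U)$, which is an upper bound for $\PP(\omega(G)\ge k)$. Following Kahn and Kalai, we define the \emph{expectation threshold} $\kappa$ to be the largest $k$ such that every $k$-cover has weight greater than $1/2$. Thus
\begin{equation}\label{eq:first}
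 \PP(\omega(G)>\kappa)\le 1/2 .
\end{equation}

\begin{theorem}\label{thm:clique}
There is an absolute constant $C_0$ with the following property. Let $0<p<1$, suppose that $p_e\le p$ for all $e$, and let $t$ be a positive integer with $t\log(1/p)\ge C_0$. Then
\begin{enumerate}
\item[(i)] some set of $14t-12$ consecutive integers contains $\omega(G)$ with probability at least $1-2p^{t^2/100}$;
\item[(ii)] $|\omega(G)-\kappa|\le 14t-13$ with probability at least $1-2p^{t^2/100}$.
\end{enumerate}
\end{theorem}

Three cases deserve mention. If $p\to0$, we may take $t=1$, and $\omega(G)$ is concentrated on two consecutive values, however large these are. If $p$ is fixed, then $\omega(G)-\kappa$ has Gaussian tails uniformly in $n$. Finally, taking complements, if every edge probability is at least $q$, then the independence number is within $O(1/q)$ of its expectation threshold with probability $1-2e^{-\Omega(1/q)}$. This applies to the union of $G_{n,q}$ with any fixed graph. For comparison, Frieze~\cite{Fri} determined the independence number of $G_{n,q}$ itself to within $o(1/q)$ when $1/n\ll q\ll1$.

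For models with random vertex weights, such as those in~\cite{Bog,DHM}, the theorems apply conditionally on the weights, provided the edge probabilities are in the stated ranges. Theorem~\ref{thm:quasi} gives no formula for $m$, and its proof needs $a>0$.

We now collect the standard tools. For $2\le i\le n$ put
\[
 X_i=\max_{|S|=i}e(S)-\g\binom i2 .
\]
By averaging, $X_i/\binom i2$ is non-increasing in $i$. Hence $\omega_\g(G)\ge i$ if and only if $X_i\ge0$. A lower bound on $X_i$ is certified by at most $\binom i2$ edges, so Talagrand's convex distance inequality~\cite{Tal} gives
\begin{equation}\label{eq:tal}
 \PP(X_i\le x)\,\PP(X_i\ge x+z)\le e^{-z^2/(2i^2)}\qquad(x\in\mathbb R,\ z\ge0).
\end{equation}
We shall use Harris's inequality~\cite{Har}, which says that an increasing and a decreasing event are negatively correlated under a product measure. We also need a well-known form of the inequalities of Han and Shearer (see~\cite{MT}). For a set $F$ of pairs, $G\setminus F$ denotes the states of all pairs outside $F$.

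\begin{lemma}\label{lem:han}
Let $E$ be an event determined by $G$, with $\PP(E)>0$. Let $F_i$ be sets of pairs and let $\alpha_i\ge0$ satisfy $\sum_{i:e\in F_i}\alpha_i\ge1$ for every pair $e$. Then
\[
 \log\frac1{\PP(E)}\le\sum_i\alpha_i\,\EE\Big[\log\frac1{\PP(E\mid G\setminus F_i)}\ \Big|\ E\Big].
\]
\end{lemma}
\begin{proof}
All relative entropies here are of $\PP(\cdot\mid E)$ with respect to $\PP$. Order the pairs, and let $d_e\ge0$ be the conditional relative entropy of the state of $e$ given the earlier pairs. By the chain rule the left side is $\sum_ed_e$. The $i$th expectation is the conditional relative entropy of the pairs in $F_i$ given all other pairs. Expand it by the chain rule. In the term for $e\in F_i$ we condition on all earlier pairs and perhaps on more. Since $\PP$ is a product measure, convexity shows that this term is at least $d_e$.
\end{proof}

\section{Nearly densest subgraphs}\label{sec:few}

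In this section and the next, $a\le p_e\le p$ for all $e$. Set
\[
 L=1+\log\frac1a,\qquad \xi=\frac{1-\g}2,\qquad \eta=\frac{\xi}{20},\qquad \sigma=\frac{\eta\xi}{16},
\]
and let $\theta>0$ be sufficiently small in terms of $a$, $p$ and $\g$. We consider integers $k$ and $t$ with
\begin{equation}\label{eq:range}
 1\le t\le\theta k,\qquad k\le n\le e^{Lk},
\end{equation}
and put $j=k-t$ and $\Delta=\theta tk$. Note that $k\ge1/\theta$ is large and that $k\le2j$.

Call a $j$-set $T$ \emph{dense} if $e(T)\ge\g\binom j2-\Delta$, and let $N$ be the number of dense sets. Our aim is to show that $N$ is usually small on the event
\[
 \mathcal F=\{X_{k-2t}\le\Delta\}.
\]
On $\mathcal F$ we have $X_j\le2\Delta$, because $\binom j2\le2\binom{j-t}2$. So on $\mathcal F$ every $j$-set has average degree at most
\[
 d:=\g(j-1)+8\theta t\le(\g+\xi/4)j .
\]
For $v\in T$ let $\bar d_T(v)$ be the number of non-neighbours of $v$ in $T\setminus\{v\}$. We shall want to add edges at $v$, so we first check that there is usually room to do so.

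\begin{lemma}\label{lem:room}
On $\mathcal F$, every dense set $T$ has at most $\eta j$ vertices with $\bar d_T(v)<\xi j$.
\end{lemma}
\begin{proof}
Suppose not, and take $\lceil\eta j\rceil$ such vertices. Their degrees in $T$ exceed $(\g+\xi)j-1\ge d+\xi j/2$. The other vertices of $T$ therefore have average degree at most $d-\eta\xi j/2$. Deleting the $t$ vertices of least degree gives
\begin{align*}
 X_{j-t}&\ge\g\binom j2-\Delta-t\Big(d-\frac{\eta\xi j}2\Big)-\g\binom{j-t}2\\
 &=\frac{\eta\xi tj}2-\Delta-\g\binom t2-8\theta t^2 .
\end{align*}
The three subtracted terms total at most $\Delta+t^2$, and $2\Delta+t^2\le6\theta tj$. So $X_{j-t}>\Delta$, contrary to $\mathcal F$.
\end{proof}

The next lemma is in the spirit of the isolation lemma~\cite{MVV} and its use in smoothed analysis~\cite{BV}. It is essential for us that the exponent contains no term of order $k\log n$, or even $k\log k$.

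\begin{lemma}\label{lem:few}
There is $\Lambda\ge1$, depending only on $a$ and $\g$, such that for every $\eps\in(0,1)$,
\[
 \PP\big(\mathcal F\text{ holds and }N>e^{\Lambda(\Delta+k/\eps)}\big)\le\eps .
\]
\end{lemma}
\begin{proof}
For a $j$-set $T$ define
\[
 \Phi(T)=\sum_{v\in T}\big(\xi j-\bar d_T(v)\big)_+,\qquad
 g(T)=e(T)-\tfrac14\big(\Phi(T)-\eta\xi j^2\big)_+ .
\]
Adding an edge inside $T$ raises $\Phi(T)$ by between $0$ and $2$, and so raises $g(T)$ by between $1/2$ and $1$. Fix $\beta$ with
\[
 e^{\beta/2}\ge\frac{16}{\xi a},\qquad \beta\ge1+\frac{8L}\xi,\qquad \beta\sigma\ge2L+2 .
\]
Given $G$, define a probability measure on $j$-sets by $\mu(T)=e^{\beta g(T)}/Z$, where $Z=\sum_Te^{\beta g(T)}$. Let $q_v=\mu\{T:v\in T\}$, so that $\sum_vq_v=j$.

\emph{Step 1: few vertices of a typical $T$ have small $q_v$.} For integers $i\ge0$ let
\[
 A_i=\EE\sum_T\mu(T)\,\big|\{v\in T:\ q_v\le e^{-i\beta},\ \bar d_T(v)\ge\xi j/4+i\}\big| .
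\]
Let $i\ge1$ and consider a triple $(G,T,v)$ counted in $A_i$. Add an edge from $v$ to one of its non-neighbours $x\in T$, and mark the new quantities with a plus sign. The graph $G^+$ is at least $a$ times as likely as $G$. Only sets containing $v$ change weight, so
\[
 Z\le Z^+\le(1+e^\beta q_v)Z\le2Z .
\]
Hence $\mu^+(T)\ge\frac12e^{\beta/2}\mu(T)$ and $q_v^+\le e^\beta q_v$. In particular $(G^+,T,v)$ is counted in $A_{i-1}$. There are at least $\xi j/4$ choices of $x$, and each triple $(G^+,T,v)$ arises in at most $j$ ways. Therefore
\[
 \frac{\xi j}4\cdot\frac{ae^{\beta/2}}2\,A_i\le jA_{i-1},
\]
which gives $A_i\le A_{i-1}/2$ and so $A_i\le2^{-i}j$.

Put $B(T)=\{v\in T:\bar d_T(v)\ge\xi j/2\}$. Choose $G$, and then choose $T$ according to $\mu$. The expected number of $v\in B(T)$ with $q_v\le e^{-i\beta}$ is at most $A_i$ if $i\le\xi j/4$. For larger $i$ it is at most $ne^{-i\beta}\le2^{-i}$. Summing over $i\ge0$,
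\[
 \EE\sum_T\mu(T)\sum_{v\in B(T)}\log\frac1{q_v}\le2\beta j .
\]
We apply Markov's inequality twice. With probability at least $1-\eps$, the graph $G$ is such that the sets $T$ with
\begin{equation}\label{eq:prod}
 \prod_{v\in B(T)}q_v\ge e^{-4\beta j/\eps}
\end{equation}
have $\mu$-measure at least $1/2$. Fix such a graph, and assume that $\mathcal F$ holds and $N\ge1$.

\emph{Step 2: comparing $N$ with $Z$.} Write $m_0=\g\binom j2$. By Lemma~\ref{lem:room}, $g(T)=e(T)$ for dense $T$, so $Z\ge Ne^{\beta(m_0-\Delta)}$. The sets with $g(T)<m_0-\Delta-\sigma j^2$ thus have total measure at most $n^je^{-\beta\sigma j^2}\le1/4$. Let $\mathcal T$ be the family of sets that satisfy~\eqref{eq:prod} and $g(T)\ge m_0-\Delta-\sigma j^2$. Then $\mu(\mathcal T)\ge1/4$. Since $g(T)\le e(T)\le m_0+2\Delta$ for all $T$, we obtain
\begin{equation}\label{eq:NT}
 N\le4|\mathcal T|e^{3\beta\Delta}.
\end{equation}

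\emph{Step 3: counting $\mathcal T$.} As $\sum_{B\subseteq V}\prod_{v\in B}q_v=\prod_v(1+q_v)\le e^j$, there are at most $e^{j+4\beta j/\eps}$ possibilities for $B=B(T)$ with $T\in\mathcal T$. Let $Q$ be the set of vertices outside $B$ with fewer than $\xi j/2$ non-neighbours in $B$. It is determined by $B$ and contains $T\setminus B$. We claim that $|Q|\le j$.

Since $3\Delta\le\sigma j^2$, every $T\in\mathcal T$ satisfies
\begin{equation}\label{eq:near}
 e(T')-g(T)\le2\sigma j^2\qquad\text{for all $j$-sets }T'.
\end{equation}
Taking $T'=T$ gives $\Phi(T)\le\frac32\eta\xi j^2$, and hence $|T\setminus B|\le3\eta j$. Put $h=\lceil\eta j\rceil\le2\eta j$, and suppose that $|Q\setminus T|\ge h$. Form $T'$ by replacing the $h$ vertices of least degree in $T$ with $h$ vertices of $Q\setminus T$. We lose at most $h(\g+\xi/4)j$ edges. Each new vertex brings at least $|B|-\xi j/2-h\ge(1-3\xi/4)j$ edges. So $e(T')-e(T)\ge h\xi j\ge16\sigma j^2$, contradicting~\eqref{eq:near}. Thus $|Q|\le5\eta j\le j$, as claimed.

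It follows that $|\mathcal T|\le2^je^{j+4\beta j/\eps}$. By~\eqref{eq:NT}, the lemma holds with $\Lambda=8\beta$.
\end{proof}

\section{The entropy of the densest subgraph}\label{sec:entropy}

We now show that $X_k$ and $X_{k-2t}$ cannot both be close to zero with probability near one. If they were, deleting $t$ random vertices from a densest $k$-set would reveal more dense sets than Lemma~\ref{lem:few} allows. Put
\[
 c_1=\frac{(\g-p)^2}{30},\qquad\eps=\frac{c_1}{7L},\qquad t_0=\frac{3\Lambda}{\eps c_1}.
\]
As $\Lambda$ does not depend on $\theta$, we may assume that $\theta\le c_1/(3\Lambda)$.

\begin{lemma}\label{lem:slope}
If \eqref{eq:range} holds and $t\ge t_0$, then the event
\[
 \mathcal P=\{X_k\ge-\eps\Delta\ \text{ and }\ X_{k-2t}\le\eps\Delta\}
\]
has probability less than $1-\eps$.
\end{lemma}
\begin{proof}
Suppose that $\PP(\mathcal P)\ge1-\eps$. Note that $\mathcal P\subseteq\mathcal F$, and that $X_j\le2\eps\Delta$ on $\mathcal P$.

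Fix an ordering of the $k$-sets, and let $\mathbf S$ be the first one that spans the maximum number of edges. For a fixed $k$-set $S$, the event $E_S=\{\mathbf S=S\}$ is increasing in the pairs inside $S$. Let $\mathbf D$ be a uniformly random $t$-subset of $\mathbf S$, put $\mathbf T=\mathbf S\setminus\mathbf D$, and write $\pi(D\mid T)=\PP(\mathbf D=D\mid\mathbf T=T)$.

For a possible value $(T,D)$ of $(\mathbf T,\mathbf D)$, let $F(T,D)$ be the set of pairs inside $T\cup D$ that meet $D$. Its size $f=\binom k2-\binom j2$ lies between $tk/2$ and $tk$. Define
\[
 Y_{T,D}=\log\frac1{\PP\big(E_{T\cup D}\mid G\setminus F(T,D)\big)},\qquad
 W_{T,D}=Y_{T,D}-\log\frac1{\pi(D\mid T)},
\]
and let $Y=Y_{\mathbf T,\mathbf D}$ and $W=W_{\mathbf T,\mathbf D}$. Writing $\Ent$ for Shannon entropy, we have $\EE W=\EE Y-\Ent(\mathbf D\mid\mathbf T)$.

\emph{Step 1: $\EE Y$ is large.} Condition on $\mathbf T$, $\mathbf D$ and $G\setminus F$, where $F=F(\mathbf T,\mathbf D)$. The pairs in $F$ then follow their product law conditioned on an event of probability $e^{-Y}$. By Jensen's inequality and Hoeffding's lemma, the conditional mean $x$ of the number of edges in $F$ satisfies $\lambda(x-pf)\le Y+\lambda^2f/8$ for all $\lambda>0$. So $x\le pf+\sqrt{fY/2}$, and the unconditional mean is at most $pf+\sqrt{f\,\EE Y/2}$.

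On $\mathcal P$ there are at least $\g f-3\eps\Delta\ge(\g-\eps)f$ edges in $F$. The mean is therefore at least $(\g-2\eps)f\ge(\g+p)f/2$. Comparing the two bounds gives
\begin{equation}\label{eq:Y}
 \EE Y\ge(\g-p)^2tk/4 .
\end{equation}

\emph{Step 2: $\Ent(\mathbf D\mid\mathbf T)$ is smaller.} A given pair in a $k$-set meets a random $t$-subset of it with probability $\rho\ge1-(1-t/k)^2\ge3t/(2k)$. Apply Lemma~\ref{lem:han} to $E_S$. Give weight $\big(\rho\binom kt\big)^{-1}$ to each set $F(S\setminus D,D)$, and weight $1$ to the set of all pairs at $v$, for each $v\notin S$. Averaging over $S$, we get
\[
 \Ent(\mathbf S)\le\frac{\EE Y}\rho+\sum_{v\in V}\sum_{S\not\ni v}\EE\Big[\mathbf 1_{E_S}\log\frac1{\PP(E_S\mid G-v)}\Big].
\]
Let $z_v=\PP(v\in\mathbf S\mid G-v)$. If $v\notin\mathbf S$, then $\mathbf S$ is the first densest $k$-set of $G-v$, and so is determined by $G-v$. The inner sum therefore equals $\EE\big[(1-z_v)\log\frac1{1-z_v}\big]\le\EE z_v$. Since $\sum_v\EE z_v=k$,
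\[
 \Ent(\mathbf S)\le\frac{2k}{3t}\,\EE Y+k .
\]
List $\mathbf S$ in a uniformly random order as $v_1,\dots,v_k$, with $\mathbf D$ as the last $t$ entries. The sequence is exchangeable, so $\Ent(v_i\mid v_1,\dots,v_{i-1})$ is non-increasing in $i$. Given $\mathbf T$, the order of $v_1,\dots,v_j$ is independent of $\mathbf D$. Hence
\[
 \Ent(\mathbf D\mid\mathbf T)\le\frac tk\big(\Ent(\mathbf S)+\log k!\big)\le\frac23\,\EE Y+t(1+\log k).
\]
Together with~\eqref{eq:Y}, and since $k$ is large, this gives $\EE W\ge2c_1tk$.

A non-empty increasing event in the pairs of $F$ has probability at least $a^f$. So $W\le Y\le Ltk$, and it follows that
\begin{equation}\label{eq:W}
 \PP(W\ge c_1tk)\ge c_1/L=7\eps .
\end{equation}

\emph{Step 3: large $W$ forces many dense sets.} Put $N_0=e^{\Lambda(\Delta+k/\eps)}$, so that $N_0\le e^{2c_1tk/3}$. The event $\mathcal N=\{N\le N_0\}$ is decreasing. Fix $(T,D)$ and condition on $G\setminus F$, where $F=F(T,D)$. This determines $W_{T,D}$, and whether $T$ is dense. If $W_{T,D}\ge c_1tk$, then Harris's inequality gives
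\[
 \PP(E_{T\cup D}\cap\mathcal N\mid G\setminus F)\le e^{-Y_{T,D}}\,\PP(\mathcal N\mid G\setminus F)
 \le e^{-c_1tk}\pi(D\mid T)\,\PP(\mathcal N\mid G\setminus F).
\]
Taking expectations and summing over $D$ and then over $T$,
\begin{align*}
 \PP(W\ge c_1tk,\ \mathbf T\text{ dense},\ \mathcal N)
 &\le e^{-c_1tk}\sum_T\PP(T\text{ dense},\ \mathcal N)\\
 &\le e^{-c_1tk}N_0\le e^{-c_1tk/3}\le\eps .
\end{align*}

Given a graph in $\mathcal P$, the variable $\g\binom j2+2\eps\Delta-e(\mathbf T)$ is non-negative. Its mean is at most $3\eps\Delta$, because $e(\mathbf T)$ has mean $e(\mathbf S)\binom j2/\binom k2$. So the probability that $\mathcal P$ holds and $\mathbf T$ is not dense is at most $3\eps$. By Lemma~\ref{lem:few}, $\PP(\mathcal P\setminus\mathcal N)\le\eps$, and by assumption $\mathcal P$ fails with probability at most $\eps$. Altogether $\PP(W\ge c_1tk)\le6\eps$, contradicting~\eqref{eq:W}.
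\end{proof}

Talagrand's inequality now turns this into a tail bound.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
It suffices to find $C,c>0$ such that, for all positive integers $k$ and $s$,
\begin{equation}\label{eq:min}
 \min\big\{\PP(\omega_\g(G)\ge k),\ \PP(\omega_\g(G)\le k-s)\big\}\le Ce^{-cs^2}.
\end{equation}
Indeed, when the right side is below $1/2$, the choices $k=m+s$ and $k=m$ bound the two tails, and the theorem follows with $2C$ in place of $C$. In proving~\eqref{eq:min} we may assume that $s<k\le n$, and, by increasing $C$, that $s$ is large.

Suppose first that $n>e^{Lk}$. Take $k$ disjoint sets of $\lfloor n/k\rfloor$ vertices and build a clique greedily, with one vertex from each. This fails with probability at most $k\exp(-a^k\lfloor n/k\rfloor)\le k\exp(-e^k/(2k))\le e^{-s^2}$.

Otherwise put $t=\lfloor\theta s/3\rfloor\ge t_0$, so that \eqref{eq:range} holds and $2t<s$. By Lemma~\ref{lem:slope}, one of the events $X_k<-\eps\Delta$ and $X_{k-2t}>\eps\Delta$ has probability at least $\eps/2$. By~\eqref{eq:tal}, the event $X_k\ge0$ in the first case, or $X_{k-2t}<0$ in the second, has probability at most $(2/\eps)e^{-\eps^2\theta^2t^2/2}$. These are the events $\omega_\g(G)\ge k$ and $\omega_\g(G)<k-2t$, so~\eqref{eq:min} follows.
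\end{proof}

\section{Spread measures}\label{sec:spread}

We turn to cliques, and release the notation of Sections~\ref{sec:few} and~\ref{sec:entropy}. From now on we assume only that $p_e\le p=e^{-\delta}$ for all $e$.

For a measure $\pi$ on the subsets of $V$, write $\pi[T]=\pi\{K:K\supseteq T\}$, and let $|\pi|=\pi[\emptyset]$ be its total mass. The letter $u$ denotes a function of the form $u(T)=\lambda^{|T|}w(T)$ with $\lambda>0$. Following Talagrand~\cite{Tal2}, we say that $\pi$ is $u$-\emph{spread} if $\pi[T]\le u(T)$ for all $T$, including $T=\emptyset$. Set
\[
 \tu(T)=u(T)\,e^{\delta\binom{|T|}2}=\lambda^{|T|}\prod_{e\subseteq T}\frac{p_e}p .
\]
Since each ratio $p_e/p$ is at most $1$,
\begin{equation}\label{eq:sub}
 \tu(T\cup D)\,\tu(T\cap D)\le\tu(T)\,\tu(D)\qquad\text{for all }T,D\subseteq V .
\end{equation}

The next lemma says that deleting a few well chosen vertices from each set improves a spread measure by a constant factor \emph{per vertex}. Here and in Lemma~\ref{lem:second} we split a measure greedily according to popular subsets. This device appears in the density-restoring partitions of G\"o\"os, Pitassi and Watson~\cite{GPW} and the spread approximations of Kupavskii and Zakharov~\cite{KZ}.

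\begin{lemma}\label{lem:delete}
Let $t$ be a positive integer with $\delta t\ge30$, and let $k\ge r:=10t-9$. Let $\pi$ be a probability measure on $k$-sets with $\pi[T]\le Bu(T)$ for all $T$. Then there is a probability measure $\pi'$ on $(k-r)$-sets such that $\pi'[T]\le\pi[T]$ for all $T$, and
\[
 \pi'[T]\le B^2u(T)\,e^{-\delta t|T|/8}\qquad\text{whenever }|T|\ge t .
\]
\end{lemma}
\begin{proof}
Note that $B\ge1$. We label the sets in the support of $\pi$ in stages indexed by increasing integers $y$. Let $\rho$ be the restriction of $\pi$ to the sets not yet labelled. In stage $y$, as long as there is a set $D$ with
\[
 |D|\ge t\qquad\text{and}\qquad\rho[D]>\tu(D)e^{-y|D|},
\]
choose one, and give the label $(y,D)$ to every unlabelled $K\supseteq D$. Nothing happens when $y$ is sufficiently negative, and every set is eventually labelled. Let $m(y,D)$ be the mass that receives the label $(y,D)$, and let $\rho_y$ be the value of $\rho$ at the start of stage $y$. For every label used, and every $I$ with $|I|\ge t$,
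\begin{equation}\label{eq:stage}
 0<\tu(D)\le m(y,D)e^{y|D|},\qquad \rho_y[I]\le\tu(I)e^{-(y-1)|I|}.
\end{equation}
From each $K$, with label $(y,D)$, delete $r$ vertices, as many as possible of them from $D$. Call the result $K'$, and let $\pi'$ be its law.

Fix $T$ with $|T|=j\ge t$, and put $y_1=\lceil2\delta j/3\rceil\le0.7\delta j$. The sets labelled after stage $y_1$ contribute to $\pi'[T]$ at most
\begin{equation}\label{eq:late}
 \rho_{y_1+1}[T]\le\tu(T)e^{-y_1j}\le u(T)e^{-\delta j^2/6}.
\end{equation}

Now suppose that $T\subseteq K'$, where $K$ has label $(y,D)$ with $y\le y_1$. Put $I=T\cap D$ and $b=|D\setminus T|$. If $I=\emptyset$ then $b=|D|\ge t$. Otherwise $r$ vertices of $D$ were deleted, so $b\ge r$. Thus $b\ge t$ always, and $b\ge10|I|$ if $|I|<t$. By~\eqref{eq:sub} and~\eqref{eq:stage}, this label contributes at most
\[
 Bu(T\cup D)\le Bu(T)\,e^{-\delta bj}\,\frac{\tu(D)}{\tu(I)}
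 \le Bu(T)\,e^{(y-\delta j)b}\,\frac{e^{y|I|}\,m(y,D)}{\tu(I)} .
\]
We sum this over the labels with given $y$ and $I$, whose masses total at most $\rho_y[I]$. If $|I|\ge t$, we use $e^{y|I|}\rho_y[I]\le e^j\tu(I)$. If $|I|<t$, we use $\rho_y[I]\le B\tu(I)$ and $y|I|\le0.07\delta jb$. As $b\ge t$ and $y<0.93\delta j$, in either case the sum is at most
\[
 B^2u(T)\,e^j\,e^{(y-0.93\delta j)t}.
\]
Summing over $I\subseteq T$ and over the integers $y\le y_1$, and adding~\eqref{eq:late}, we find
\[
 \pi'[T]\le B^2u(T)\big(2(2e)^je^{-0.23\delta tj}+e^{-\delta tj/6}\big)\le B^2u(T)e^{-\delta tj/8}.\qedhere
\]
\end{proof}

\section{The second moment}\label{sec:second}

For a $u$-spread measure $\pi$ define
\[
 Q_j(\pi)=\sum_{|T|=j}\frac{\pi[T]^2}{u(T)} .
\]
Here and below, terms with denominator zero are omitted. If $\pi$ is supported on $k$-sets then trivially $Q_j(\pi)\le\binom kj$. We need a bound that does not involve $k$.

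\begin{lemma}\label{lem:second}
There is an absolute constant $C_1$ such that every $u$-spread measure $\pi$ satisfies
\[
 Q_j(\pi)\le|\pi|^{1/2}e^{C_1(j+1/\delta)}\qquad\text{for all }j\ge1 .
\]
\end{lemma}
\begin{proof}
All implied constants in this proof are absolute. Let $m=|\pi|\in(0,1]$ and
\[
 J=j+\frac1\delta+\sqrt{\frac{\log(1/m)}\delta}.
\]
We shall find a restriction $\pi^\circ$ of $\pi$ to a subfamily such that
\begin{equation}\label{eq:half}
 |\pi^\circ|\ge m/2\qquad\text{and}\qquad Q_j(\pi^\circ)^{1/2}\le m^{1/2}e^{O(J)} .
\end{equation}
This suffices. By the inequality of arithmetic and geometric means, the last bound is at most $m^{1/4}e^{O(j+1/\delta)}$. The measure $\pi-\pi^\circ$ is $u$-spread and has mass at most $m/2$, so we may iterate. Since $Q_j^{1/2}$ satisfies the triangle inequality, the lemma follows by summing a geometric series.

\emph{Step 1: a decomposition at each scale.} Let $s$ range over $\{2J,4J,8J,\dots\}$. For each $s$ separately, start with $\rho=\pi$ and repeat the following until $\rho=0$. Choose an inclusion-maximal set $D$ with
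\[
 \rho[D]>0\qquad\text{and}\qquad\rho[D]\ge|\rho|\,\tu(D)e^{-\delta s|D|};
\]
the empty set has these properties, so $D$ exists. Let $\pi_D$ be the restriction of $\rho$ to the sets $K\supseteq D$. Put $D_s(K)=D$ for the sets in its support, and subtract $\pi_D$ from $\rho$. By maximality,
\begin{equation}\label{eq:piece}
 \pi_D[T]\le|\pi_D|\,\frac{\tu(T\cup D)}{\tu(D)}\,e^{-\delta s|T\setminus D|}\qquad\text{for all }T .
\end{equation}
As $\rho[D]\le u(D)$, when a set $D$ of size $d\ge10s$ is chosen the remaining mass satisfies
\[
 |\rho|\le e^{\delta sd-\delta\binom d2}\le e^{-30\delta s^2}.
\]
Since $\delta J^2\ge\max\{1,\log(1/m)\}$, the sum of these bounds over $s$ is at most $m/2$. Let $\pi^\circ$ be the restriction of $\pi$ to the sets $K$ with $|D_s(K)|<10s$ for every $s$. Then $|\pi^\circ|\ge m/2$.

For a $j$-set $T\subseteq K$ define
\[
 M(T,K)=\sup_s\ s\,|T\setminus D_s(K)| .
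\]

\emph{Step 2: for fixed $T$, large values of $M$ are rare.} Fix $s$ and $I\subseteq T$, and suppose that $b=|T\setminus I|\ge1$. We may assume that $u(T)>0$. By~\eqref{eq:piece} and~\eqref{eq:sub}, the sets $K\supseteq T$ with $T\cap D_s(K)=I$ have mass at most
\[
 \pi[I]\,\frac{\tu(T)}{\tu(I)}\,e^{-\delta sb}\le u(T)e^{\delta jb-\delta sb}\le u(T)e^{-\delta sb/2}.
\]
If $sb\ge hJ^2$, then $\delta sb/2\ge\delta s/4+hJ/4$, because $\delta J\ge1$. Also $\sum_se^{-\delta s/4}\le2$. Summing over $I$ and $s$, we get
\begin{equation}\label{eq:rare}
 \pi\{K\supseteq T:M(T,K)\ge hJ^2\}\le2^{j+1}u(T)e^{-hJ/4}
\end{equation}
for all integers $h\ge1$. This also holds for $h=0$, since $\pi$ is $u$-spread. In particular, the sets $K$ with $M(T,K)=\infty$ have mass zero.

\emph{Step 3: for fixed $K$, small values of $M$ are rare.} Let $K$ be in the support of $\pi^\circ$, and let $R\ge J$. We claim that at most $e^{O(R)}$ of the $j$-sets $T\subseteq K$ have $M(T,K)<R^2$. Such a set is the union of the sets
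\[
 T_s=\{v\in T:\ s\text{ is the least scale with }v\in D_s(K)\}\subseteq D_s(K).
\]
The sets $T_s$ with $s\le2R$ can be chosen in at most $\prod_{s\le2R}2^{10s}\le2^{40R}$ ways. If $s>2R$, then $s/2$ is also a scale, and $|T_s|\le|T\setminus D_{s/2}(K)|\le z:=2R^2/s$. So there are at most
\[
 \Big(\frac{10es}z\Big)^z=\exp\Big(\frac{2R^2}s\log\frac{5es^2}{R^2}\Big)
\]
choices for $T_s$. The scales double, so these exponents sum to $O(R)$. This proves the claim.

Finally, for integers $h\ge0$ let
\[
 \pi_h(T)=\pi^\circ\{K\supseteq T:\ hJ^2\le M(T,K)<(h+1)J^2\}.
\]
Then $\pi^\circ[T]=\sum_h\pi_h(T)$, and Step~3 gives $\sum_T\pi_h(T)\le me^{O(J\sqrt{h+1})}$. By~\eqref{eq:rare} and the triangle inequality,
\[
 Q_j(\pi^\circ)^{1/2}\le\sum_{h\ge0}\Big(\sum_{|T|=j}\frac{\pi_h(T)^2}{u(T)}\Big)^{1/2}
 \le m^{1/2}\sum_{h\ge0}e^{O(J\sqrt{h+1})-hJ/8}\le m^{1/2}e^{O(J)} .
\]
This is~\eqref{eq:half}.
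\end{proof}

To pass from a second moment bound to a clique we plant one. This is the argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}, which recasts that of~\cite{ALWZ,FKNP}.

\begin{lemma}\label{lem:plant}
Let $\pi$ be a probability measure on $k$-sets $K$ with $w(K)>0$. Let $s\ge1$ be an integer, and put $Q=\sum_{|T|\ge s}\pi[T]^2/w(T)$. Then $\PP(\omega(G)\le k-s)\le2\sqrt Q$.
\end{lemma}
\begin{proof}
For a graph $H$ let $Z(H)$ be the sum of $\pi(K')/w(K')$ over the $k$-cliques $K'$ of $H$. Choose $K$ according to $\pi$, independently of $G$, and form $G^+$ by adding all edges inside $K$. The law of $G^+$ has density $Z$ with respect to that of $G$. Hence $\PP(Z(G^+)\le z)\le z$ for every $z>0$.

Let $Z^*$ be the part of $Z(G^+)$ that comes from sets $K'$ with $|K\cap K'|\ge s$. Then
\[
 \EE Z^*=\sum_{|K\cap K'|\ge s}\frac{\pi(K)\pi(K')}{w(K\cap K')}\le Q .
\]
If $K'$ is a clique of $G^+$, then $K'\setminus K$ is a clique of $G$. So $\omega(G)\le k-s$ implies $Z(G^+)=Z^*$. The probability of this is at most $z+Q/z$, and we optimise over $z$.
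\end{proof}

The three lemmas now combine to give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $C_0\ge30$ be large in terms of $C_1$, and recall that $\delta t\ge C_0$. Put
\[
 B=e^{\delta t^2/100}>4,\qquad\lambda=e^{\delta t/100},\qquad u(T)=\lambda^{|T|}w(T).
\]
Call $k$ \emph{attainable} if there is a probability measure $\pi$ on $k$-sets with $\pi[T]\le Bu(T)$ for all $T$. We first show that
\begin{equation}\label{eq:att}
 \PP(\omega(G)<k-14t+13)\le1/B\qquad\text{if $k$ is attainable.}
\end{equation}
We may assume that $k\ge r=10t-9$. Take $\pi'$ from Lemma~\ref{lem:delete}, and set
\[
 u'(T)=e^{-\delta t|T|/9}w(T),\qquad B'=B^2e^{\delta t(t-1)/8}.
\]
Since $\frac1{100}+\frac19\le\frac18$, the measure $\pi'/B'$ is $u'$-spread; for $|T|<t$ this follows from $\pi'[T]\le Bu(T)$. Let $s=4t-3$, so that $s\ge t\ge1/\delta$. Lemma~\ref{lem:second}, applied with $u'$, gives
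\[
 \sum_{|T|\ge s}\frac{\pi'[T]^2}{w(T)}\le(B')^2\sum_{j\ge s}e^{2C_1j-\delta tj/9}
 \le(B')^2e^{-\delta ts/10}=e^{-\delta t(0.11t-0.05)}\le B^{-6}.
\]
By Lemma~\ref{lem:plant}, $\omega(G)\ge k-r-s+1=k-14t+13$ except with probability at most $2B^{-3}\le1/B$. This proves~\eqref{eq:att}.

Let $k_0$ be the largest integer with $\PP(\omega(G)\ge k_0)\ge1/B$. Condition on $\omega(G)\ge k_0$, and let $\pi$ be the law of the first $k_0$-clique of $G$ in some fixed order. Then $\pi[T]\le Bw(T)$, so $k_0$ is attainable. By~\eqref{eq:att} and the choice of $k_0$,
\begin{equation}\label{eq:int}
 \PP\big(k_0-14t+13\le\omega(G)\le k_0\big)\ge1-2/B ,
\end{equation}
which is (i).

As $1-2/B>1/2$, comparing~\eqref{eq:int} with~\eqref{eq:first} gives $k_0\le\kappa+14t-13$. Hence $\PP(\omega(G)>\kappa+14t-13)\le1/B$. By~\eqref{eq:att}, part (ii) will follow once we show that $\kappa$ is attainable.

Let $\nu$ be a $u$-spread measure on $\kappa$-sets of the largest possible mass. If $|\nu|\ge1/B$, then $\nu/|\nu|$ shows that $\kappa$ is attainable. Suppose instead that $|\nu|<1/B$, and let $\mathcal U$ be the family of sets $U$ with $\nu[U]=u(U)$. Then $\emptyset\notin\mathcal U$. Every $\kappa$-set contains a member of $\mathcal U$, since otherwise we could increase its mass. So $\mathcal U$ is a $\kappa$-cover. By Lemma~\ref{lem:second}, its weight is at most
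\[
 \sum_{j\ge1}\lambda^{-j}Q_j(\nu)\le B^{-1/2}e^{C_1/\delta}\sum_{j\ge1}\Big(\frac{e^{C_1}}\lambda\Big)^j\le\frac12 ,
\]
where we used $\log B\ge C_0^2/(100\delta)$ and $\log\lambda\ge C_0/100$. This contradicts the definition of $\kappa$.
\end{proof}

\section{Examples}\label{sec:ex}

\emph{The tails.} For fixed $p$, the graph $G_{n,p}$ is complete with probability $p^{\binom n2}$, while the median of $\omega_\g(G_{n,p})$ is $O(\log n)$ for $p<\g\le1$. So the exponents $s^2$ and $t^2$ in Theorems~\ref{thm:quasi} and~\ref{thm:clique} have the right order.

\emph{Two values.} For fixed $p$, let $G$ consist of $G_{h,p}$ and any number of isolated vertices. Each of the values $1,\dots,h$ of $\omega(G)$ has a positive probability that does not depend on $n$. So the two-point conclusion of Theorem~\ref{thm:clique} requires $p\to0$.

\emph{The upper bound on the probabilities.} Let $p_e=1/2$ on a perfect matching and $p_e=1$ elsewhere. Then $\omega(G)-n/2$ is binomial with variance $n/8$. Similarly, Theorem~\ref{thm:quasi} fails for $G_{n,\g}$. There $X_n/n$ tends to a centred normal variable of positive variance. With high probability all degrees are $\g n+O(\sqrt{n\log n})$, and then $X_i=X_n+o(n)$ for all $i\ge n-n^{1/3}$. So each of the events $\omega_\g=n$ and $\omega_\g<n-n^{1/3}$ has probability tending to $1/2$.

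\emph{The need for covers.} Join a complete graph on $h$ vertices to a very large independent set, and keep each edge with probability $1/2$. The expected number of $(h+1)$-cliques is as large as we please, but with high probability $\omega(G)=O(\log h)$. So in Theorem~\ref{thm:clique} one cannot replace $\kappa$ by the largest $k$ for which the expected number of $k$-cliques exceeds $1/2$.

\end{document}
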